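# Riemannian submersions whose fibers have mean curvature controlled in $L^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessa, Montenegro and Piccione compared the essential spectra of the base and the total space of a Riemannian submersion with compact minimal fibers. The known extensions assume that the mean curvature is basic or pointwise bounded. We show that it suffices to control its *average length over each fiber*. The inclusion of essential spectra then needs no uniform control of the fibers. The discreteness criterion needs a Faber–Krahn condition on the fibers, and it allows the average to be unbounded. Examples show that the exponent $1$ and the permitted growth are optimal, and that the Faber–Krahn condition cannot be omitted. The fibers may be noncompact.

## 1. Results

Let $P:M\to N$ be a Riemannian submersion of connected complete manifolds with $\dim M>\dim N$. Let $F_x=P^{-1}(x)$, let $V(x)$ be the volume of $F_x$, and let $H$ be the unnormalized mean curvature vector of the fibers. We identify horizontal vectors along $F_x$ with vectors in $T_xN$.

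Laplacians are nonnegative, and $\lambda_0$ denotes the bottom of the Dirichlet spectrum. We write $\lambda_{\rm ess}=\inf\sigma_{\rm ess}$. A manifold or operator is *discrete* if $\sigma_{\rm ess}=\emptyset$.

### Previous results

Suppose that the fibers are compact.

* **Minimal fibers.** Bessa, Montenegro and Piccione [BMP, Theorem 1] proved that $\sigma_{\rm ess}(N)\subset\sigma_{\rm ess}(M)$, that the same inclusion holds for point spectra, and that $\lambda_{\rm ess}(M)=\lambda_{\rm ess}(N)$.
* **Bounded $H$.** Polymerakis [P1, Corollary 1.4] proved that $M$ is discrete if and only if $N$ is.
* **Basic $H$**, meaning that $H$ is constant on each fiber. Let $S=\Delta_N-\Delta_N\sqrt V/\sqrt V$. Polymerakis proved that $\sigma_{\rm ess}(S)\subset\sigma_{\rm ess}(M)$ [P1, Theorem 1.2] and that $\lambda_{\rm ess}(M)=\lambda_{\rm ess}(S)$ [P2, Corollary 1.2]. This extends work of Baider [Ba] and Bordoni [Bo].

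The papers [P1, P2] also bound $\lambda_0(M)$ from below for noncompact fibers, again with $H$ bounded or basic. To my knowledge these are the strongest previous results on the question. The recent paper [GS] also assumes that $H$ is basic.

### Setting

We assume throughout:

* **(F1)** Every fiber has finite volume.
* **(F2)** $|H|$ is bounded on $P^{-1}(Q)$ for each compact $Q\subset N$.
* **(F3)** Almost every fiber is discrete.

All three conditions are automatic for compact fibers.

Fix a positive locally Lipschitz weight $w$ on $N$, and put
$$L=-w^{-1}\operatorname{div}(w\nabla\,\cdot\,),\qquad H_w=H+\nabla\log w .$$
The operator $L$ is defined by its Dirichlet form in $L^2(N,w\,dx)$. There are two main choices.

* For $w=1$, we have $L=\Delta_N$ and $H_w=H$.
* For $w=V$, the field $H_w$ is $H$ minus its fiber average. For compact fibers, $L$ is then unitarily equivalent to $S$.

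Let $\mu_x$ be the volume measure of $F_x$, normalized to have mass one. For $0<p\le\infty$, set
$$\eta_p(x)=\|H_w\|_{L^p(\mu_x)} .$$
This is defined almost everywhere and is nondecreasing in $p$. Its suprema and limits are understood up to null sets.

Let $\lambda_1(F_x)\ge0$ be the infimum of the Rayleigh quotient over functions of mean zero on $F_x$. Define
$$\gamma=\liminf_{x\to\infty}\lambda_1(F_x),\qquad \Lambda_x(\delta)=\inf\{\lambda_0(U):\emptyset\ne U\subset F_x\text{ open},\ \mu_x(U)\le\delta\}.$$
The Faber–Krahn condition is
$$\lim_{\delta\to0}\ \liminf_{x\to\infty}\Lambda_x(\delta)=\infty. \tag{FK}$$

For example, (FK) holds if the fibers are connected, with intrinsic Ricci curvature uniformly bounded below and diameter uniformly bounded above. Collapse is allowed. Such fibers satisfy
$$\|u\|_{L^q(\mu_x)}^2\le C\int(|\nabla u|^2+u^2)\,d\mu_x$$
with uniform $q>2$ and $C$ [Ga]. Hölder's inequality then gives $\Lambda_x(\delta)\ge C^{-1}\delta^{2/q-1}-1$.

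### Statements

In Theorems A and B, the base $N$ is noncompact.

**Theorem A (essential spectrum).** *Suppose that $\eta_1(x)\to0$ as $x\to\infty$.*

1. *We have $\sigma_{\rm ess}(L)\subset\sigma_{\rm ess}(M)$, and the two sets coincide in $[0,\gamma)$. In particular, they are equal if $\lambda_1(F_x)\to\infty$.*
2. *Suppose in addition that (FK) holds or that $\eta_\infty\to0$. Then $\lambda_{\rm ess}(M)=\lambda_{\rm ess}(L)$, and the two essential spectra coincide in $[0,\lambda_{\rm ess}(L)+\gamma)$.*

For open $\Omega\subset N$, let $K(\Omega)$ be the square root of the bottom of the Dirichlet spectrum of $L$ on $\Omega$. Fix $o\in N$. For integers $j\ge0$, put
$$A_j=\{x:|d(o,x)-j|<1\},\qquad K_j=K(A_j).$$
We will see that $L$ is discrete exactly when $K_j\to\infty$.

**Theorem B (discreteness).** *Assume one of the following.*

* *(a) Condition (FK) holds, and for every $\theta>0$ there is $C$ such that $\sup_{A_j}\eta_1\le\theta K_j+C$ for all $j$.*
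* *(b) There are $\theta<2$ and $C$ such that $\sup_{A_j}\eta_\infty\le\theta K_j+C$ for all $j$.*

*Then $M$ is discrete if and only if $L$ is discrete.*

In particular, under (FK), if $V(x)^{-1}\int_{F_x}|H|$ is bounded, then $M$ is discrete if and only if $N$ is.

From now on we transport $L$ to $\mathcal H=L^2(N,V\,dx)$ by the unitary map $u\mapsto u\sqrt{w/V}$. The lift $Jv=v\circ P$ is an isometry $\mathcal H\to L^2(M)$. Put $R=(L+1)^{-1}$ and $R_M=(\Delta_M+1)^{-1}$.

**Theorem C (a universal resolvent estimate).** *For compact or noncompact $N$,*
$$\|R_MJ-JR\|\le5\,\big(\sup\nolimits_N\eta_1\big)^{1/2}.$$
*If $\eta_1\to0$ at infinity, then $R_MJ-JR$ is compact.*

When $H_w=0$, this gives $R_MJ=JR$, hence the inclusions of spectra and of point spectra. So Theorems A–C contain all three compact-fiber results listed above.

The main new content is the set of statements involving $\eta_1$. The alternatives involving $\eta_\infty$ use the method of [P1], combined with localization and a compactness lemma for noncompact fibers.

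**Theorem D (sharpness).** *The following hold with $w=1$ and compact connected fibers.*

1. *Let $N$ be any complete noncompact manifold, and let $F$ be any closed connected Riemannian manifold of positive dimension. There is a submersion over $N$ with all fibers isometric to $F$, with $\eta_p\to0$ for every $p<1$, and with $0\in\sigma_{\rm ess}(M)$.*
2. *There is a submersion over $\mathbb R$ satisfying (FK), with $\eta_p\to0$ for every $p<1$, whose total space is discrete.*
3. *Over any complete noncompact $N$, there is a submersion with flat torus fibers, with $\eta_p\to0$ for every $p<\infty$, and with $0\in\sigma_{\rm ess}(M)$.*
4. *Theorem B(b) fails for $\theta=2$. In Theorem B(a), "every $\theta>0$" cannot be replaced by any fixed $\theta>0$.*
5. *The power $1/2$ in Theorem C cannot be increased, whatever constant replaces $5$.*

By (1) and (2), no exponent $p<1$ suffices for Theorem A or for either direction of Theorem B. By (3), without (FK) no finite exponent suffices for Theorem A(2) or Theorem B(a).

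### Method

Earlier proofs push a function down to $N$ by taking its mean or its $L^2$ norm on each fiber [Bo, BMP, P1]. Differentiating produces $\int fH$ or $\int f^2H$, which an $L^1$ bound on $H$ does not control.

We first truncate $f$, choosing the height on each fiber by solving a maximization problem. At a maximum, the derivative of the height drops out. The construction is a smooth variant of the variational formula for tail means in [RU].

## 2. Preliminaries

Write $\bar f(x)=\int f\,d\mu_x$ and $\|f\|_x=\|f\|_{L^2(\mu_x)}$. Then $J^*f=\bar f$. Norms and inner products without subscripts are those of $L^2(M)$ or $\mathcal H$. The horizontal and vertical gradients are $\nabla^h$ and $\nabla^v$.

Since $M$ is complete, $C_c^\infty(M)$ is dense in $H^1(M)$. For any open $U$, a nonnegative element of $H_0^1(U)$ is an $H^1$ limit of nonnegative elements of $C_c^\infty(U)$.

For $f\in C_c^\infty(M)$, the fiber integral of $f$ is smooth, and the first variation formula gives
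$$\nabla\int_{F_x}f=\int_{F_x}(\nabla^hf-fH). \tag{1}$$

Horizontal lifting of a geodesic segment $c$ gives a diffeomorphism between the fibers over its endpoints, with Jacobian $\exp(-\int\langle H,\dot c\rangle)$. By (F1), (F2) and dominated convergence, $\log V$ is locally Lipschitz, and $\nabla\log V=-\bar H$ wherever $V$ is differentiable.

Call $x$ *regular* if $V$ and $w$ are differentiable at $x$. Almost every point is regular, and $\eta_\infty$ is locally bounded. Set
$$b=\tfrac12\nabla\log(w/V)=\tfrac12\overline{H_w},\qquad Dv=\nabla v-bv .$$
Then $|b|\le\eta_1/2$. The quadratic form of $L$ in $\mathcal H$ is $\|Dv\|^2$, and the compactly supported Lipschitz functions are a form core.

At every regular point, (1) gives
$$\nabla\bar f=\overline{\nabla^hf}-\overline{(f-\bar f)H_w}. \tag{2}$$
Apply this to $\varphi^2$, where $\varphi\in C_c^\infty(M)$. The function $n(x)=\|\varphi\|_x$ satisfies
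$$Dn=\frac1n\int\Big(\varphi\nabla^h\varphi-\frac12\varphi^2H_w\Big)\,d\mu_x \tag{3}$$
at regular points where $n>0$.

The same computation bounds the gradient of $\sqrt{n^2+\tau}$ by $\|\nabla^h\varphi\|_x+\eta_\infty n$, for every $\tau>0$. Letting $\tau\to0$, we see that $n$ is Lipschitz with this gradient bound. A nonnegative function has zero gradient at any zero where it is differentiable. Hence (3) gives
$$|Dn|\le\|\nabla^h\varphi\|_x+\tfrac12\eta_\infty n\quad\text{a.e.} \tag{4}$$

Finally, let $v$ be Lipschitz with compact support in $\Omega$. Cutoff functions on $M$ show that $Jv\in H_0^1(P^{-1}\Omega)$. Moreover,
$$\|\nabla Jv\|=\|\nabla v\|\le\|Dv\|+\tfrac12\|\eta_1v\|. \tag{5}$$
Consequently,
$$\sqrt{\lambda_0(P^{-1}\Omega)}\le K(\Omega)+\tfrac12\sup\nolimits_\Omega\eta_1. \tag{6}$$

## 3. Truncated pushdowns

For $t>0$ and $s\ge0$, let
$$\psi_t(s)=\frac{ts}{t+s},$$
and put $\psi_0=0$. Then $0\le\psi_t(s)\le\min(s,t)$ and $0\le\psi_t'\le1$.

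We use the following *envelope principle*. Suppose that $g=\max_tG_t$, that $t$ is a maximizer at $x$, and that $g$ and $G_t$ are differentiable at $x$. Then $\nabla g(x)=\nabla G_t(x)$, because $g-G_t$ has a minimum at $x$.

**Lemma 1.** *Let $0\le f\in C_c^\infty(M)$ and $\varepsilon>0$. There is a compactly supported Lipschitz function $g$ on $N$ with $0\le g\le\bar f$ such that, almost everywhere,*
$$\bar f-g\le2\varepsilon\|f\|_x,\qquad \big|\overline{\nabla^hf}-\nabla g\big|\le2\varepsilon\|\nabla^hf\|_x+\frac{\eta_1}{\varepsilon}\|f\|_x .$$

*Proof.* Define
$$G_t=\overline{\psi_t(f)}-\varepsilon^2t,\qquad g=\max_{t\ge0}G_t .$$
The maximum exists because $G_t(x)$ is continuous in $t$ and tends to $-\infty$. Since $G_0=0$ and $G_t\le\bar f$, we have $0\le g\le\bar f$. By (2), the functions $G_t$ are locally Lipschitz uniformly in $t$. So $g$ is Lipschitz with compact support.

Fix a regular point $x$ at which $g$ is differentiable, and a maximizer $t$ at $x$.

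Suppose first that $t>0$, and put $r=f/(t+f)$. The equation $\partial_tG_t(x)=0$ says that $\|r\|_x=\varepsilon$. Since $r\le f/t$, it follows that $t\le\|f\|_x/\varepsilon$. We also have
$$f-\psi_t(f)=fr,\qquad 1-\psi_t'(f)=1-(1-r)^2\le2r .$$
The first identity gives $\bar f-g=\overline{fr}+\varepsilon^2t\le2\varepsilon\|f\|_x$. The envelope principle and (2) give
$$\overline{\nabla^hf}-\nabla g=\int(1-\psi_t'(f))\nabla^hf\,d\mu_x+\int\big(\psi_t(f)-\overline{\psi_t(f)}\big)H_w\,d\mu_x .$$
The two terms have length at most $2\varepsilon\|\nabla^hf\|_x$ and $t\eta_1$, respectively. This proves the claim when $t>0$.

Suppose now that $t=0$. Then $g(x)=0$ and $\nabla g(x)=0$. Letting $\tau\downarrow0$ in $G_\tau(x)/\tau\le0$ gives $\mu_x\{f>0\}\le\varepsilon^2$. Both $f$ and $\nabla f$ vanish outside $\{f>0\}$, so both estimates follow from Cauchy–Schwarz. ∎

**Lemma 2.** *Let $\Omega\subset N$ be open and $f\in H_0^1(P^{-1}\Omega)$. Then*
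$$K(\Omega)\|f\|\le\|\nabla^hf\|+\tfrac12\big(\sup\nolimits_\Omega\eta_\infty\big)\|f\|. \tag{7}$$
*If $0<\varepsilon<1/2$ and $0<\Lambda\le\inf_{x\in\Omega}\Lambda_x(\varepsilon^2)$, then also*
$$K(\Omega)\Big[(1-2\varepsilon)\|f\|-\Lambda^{-1/2}\|\nabla^vf\|\Big]\le\|\nabla^hf\|+\varepsilon^{-6}\big(\sup\nolimits_\Omega\eta_1\big)\|f\|. \tag{8}$$

*Proof.* Replacing $f$ by $|f|$ and approximating, we may assume that $0\le f\in C_c^\infty(P^{-1}\Omega)$. Put $m(x)=\|f\|_x$. Inequality (7) follows from (4) by using $m$ as a test function, as in [P1].

For (8), define
$$n_t(x)=\|\psi_t(f)\|_x,\qquad h=\max_{t\ge0}\,(n_t-\varepsilon^3t).$$
The functions $n_t$ are Lipschitz uniformly in $t$, by Section 2, and $0\le h\le m$. So $h$ is Lipschitz with compact support in $\Omega$.

*Upper bound for $Dh$.* Let $x$ be a regular point at which $h$ is differentiable. If $h(x)=0$, then $Dh(x)=0$. Otherwise a maximizer $t$ satisfies $0<\varepsilon^3t<n_t\le m$ at $x$. The envelope principle gives $Dh=Dn_t+\varepsilon^3tb$. By (3),
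$$|Dh|\le\|\nabla^hf\|_x+\frac{t^2\eta_1}{2n_t}+\frac{\eta_1m}{2}\le\|\nabla^hf\|_x+\varepsilon^{-6}\eta_1m. \tag{9}$$

*Lower bound for $h$.* At a point with $m>0$, take $s=m/\varepsilon$ and $t=m/\varepsilon^2$. Chebyshev's inequality gives $\mu_x\{f>s\}\le\varepsilon^2$. Therefore
$$\|(f-s)_+\|_x\le\Lambda^{-1/2}\|\nabla^vf\|_x .$$
Also
$$f-\psi_t(f)=f\cdot\frac f{t+f}\le(f-s)_++\frac{sf}{t}=(f-s)_++\varepsilon f .$$
Since $\varepsilon^3t=\varepsilon m$, we obtain
$$h\ge n_t-\varepsilon m\ge(1-2\varepsilon)m-\Lambda^{-1/2}\|\nabla^vf\|_x .$$
This lower bound also holds where $m=0$. By the triangle inequality, $\|h\|$ is at least the bracket in (8). Now combine $K(\Omega)\|h\|\le\|Dh\|$ with (9). ∎

## 4. Proof of Theorem C

We may assume that $\eta:=\sup\eta_1<\infty$. This is automatic if $\eta_1\to0$ at infinity.

Let $u\in\mathcal H$ and $v=Ru$. The spectral theorem gives
$$\|v\|\le\|u\|,\qquad\|v-u\|\le\|u\|,\qquad\|Dv\|\le\tfrac12\|u\| .$$
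By (5) and density, $Jv\in H^1(M)$. Put $e=Jv-R_MJu$.

Take $0\le f\in C_c^\infty(M)$, write $W=\overline{\nabla^hf}$, and let $g$ be given by Lemma 1. The definitions of the two resolvents give
$$\langle e,f\rangle_{H^1}=\langle\nabla v,W\rangle+\langle v-u,\bar f\rangle,\qquad 0=\langle Dv,Dg\rangle+\langle v-u,g\rangle .$$
Subtracting,
$$\langle e,f\rangle_{H^1}=\langle Dv,\,W-\nabla g+bg\rangle+\langle bv,W\rangle+\langle v-u,\bar f-g\rangle .$$
Use Lemma 1 together with $|b|\le\eta_1/2$, $g\le\|f\|_x$ and $|W|\le\|\nabla^hf\|_x$. This yields $|\langle e,f\rangle_{H^1}|\le B\|f\|_{H^1}$, where
$$B=3\varepsilon\|u\|+\Big(\frac1\varepsilon+\frac12\Big)\|\eta_1Dv\|+\frac12\|\eta_1v\| .$$
By density, the bound holds for every nonnegative $f\in H^1(M)$. Applying it to the positive and negative parts of $e$, which are orthogonal in $H^1$, gives
$$\|e\|_{H^1}\le\sqrt2\,B. \tag{10}$$

If $0<\eta\le1$, take $\varepsilon=\sqrt\eta/2$. Then $B\le\frac{13}4\sqrt\eta\,\|u\|$, and $13\sqrt2/4<5$. If $\eta=0$, let $\varepsilon\to0$. If $\eta>1$, use the trivial bound $\|R_MJ-JR\|\le2$. This proves the estimate.

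Now suppose that $\eta_1\to0$. Let $u_i\rightharpoonup0$ with $\|u_i\|\le1$. Then $v_i=Ru_i$ tends weakly to zero in the form domain, so $v_i\to0$ in $L^2_{\rm loc}$ by Rellich's theorem. For $\chi\in C_c^\infty(N)$, testing the resolvent equation with $\chi^2v_i$ gives
$$\|\chi Dv_i\|^2=\langle u_i-v_i,\chi^2v_i\rangle-2\langle\chi Dv_i,v_i\nabla\chi\rangle\to0 .$$
Since $\eta_1$ is bounded and vanishes at infinity, $\|\eta_1Dv_i\|+\|\eta_1v_i\|\to0$. By (10),
$$\limsup_i\|(R_MJ-JR)u_i\|\le3\sqrt2\,\varepsilon$$
for every $\varepsilon>0$. Hence $R_MJ-JR$ is compact. ∎

## 5. Proofs of Theorems A and B

For compact fibers, the next lemma is Rellich's theorem. It is the only place where (F3) is used.

**Lemma 3.** *If $f_i\rightharpoonup0$ in $H^1(M)$ and $Q\subset N$ is compact, then $\int_{P^{-1}Q}f_i^2\to0$.*

*Proof.* We may assume that $f_i\in C_c^\infty(M)$ and $\|f_i\|_{H^1}\le1$. By (4), the functions $m_i(x)=\|f_i\|_x$ are bounded in $H^1_{\rm loc}(N)$. They are therefore precompact in $L^2(Q)$, so their squares are uniformly integrable on $Q$.

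Let $B_r$ be the closed ball of radius $r$ about a fixed point of $M$. For $\Lambda>0$, put
$$E_r=\{x\in Q:\lambda_0(F_x\setminus B_r)<\Lambda\},$$
with $\lambda_0(\emptyset)=\infty$. This set is open in $Q$. Indeed, a test function on $F_x\setminus B_r$ extends to an element of $C_c^\infty(M\setminus B_r)$, whose fiberwise Rayleigh quotient is continuous near $x$.

If $F_x$ is discrete, then $\lambda_0(F_x\setminus B_r)\to\infty$ as $r\to\infty$. By (F3), the sets $E_r$ therefore decrease to a null set. Fix $r$ so that $\int_{E_r}m_i^2V\le1/\Lambda$ for all $i$.

Choose $\chi\in C_c^\infty(M)$ equal to $1$ near $B_r$, with $0\le\chi\le1$ and $|\nabla\chi|\le1$. For $x\in Q\setminus E_r$,
$$\|(1-\chi)f_i\|_x^2\le\frac2\Lambda\big(\|\nabla f_i\|_x^2+\|f_i\|_x^2\big).$$
Hence $\int_{P^{-1}Q}(1-\chi)^2f_i^2\le3/\Lambda$. Rellich's theorem gives $\chi f_i\to0$ in $L^2$. Since $\Lambda$ is arbitrary, the lemma follows. ∎

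### Proof of Theorem A

By Theorem C, the operator $R_MJ-JR$ is compact. So the isometry $J$ carries a singular Weyl sequence for $R$ to one for $R_M$ with the same spectral value. This proves $\sigma_{\rm ess}(L)\subset\sigma_{\rm ess}(M)$.

Let $\lambda\in\sigma_{\rm ess}(M)$. Choose $f_i\rightharpoonup0$ with $\|f_i\|=1$ and $(\Delta_M-\lambda)f_i\to0$. Then
$$\|\nabla^hf_i\|^2+\|\nabla^vf_i\|^2\to\lambda. \tag{11}$$
In particular, $f_i\rightharpoonup0$ in $H^1(M)$, and Lemma 3 applies.

*Vertical energy.* Suppose that $\lambda\notin\sigma_{\rm ess}(L)$. The adjoint $J^*R_M-RJ^*$ is compact, so
$$\big(R-(1+\lambda)^{-1}\big)\bar f_i\to0 .$$
The operator on the left is Fredholm and $\bar f_i\rightharpoonup0$. Hence $\|\bar f_i\|\to0$. Integrate the inequality
$$\|\nabla^vf_i\|_x^2\ge\lambda_1(F_x)\big(\|f_i\|_x^2-\bar f_i(x)^2\big)$$
outside a large compact subset of $N$, and use Lemma 3. We obtain
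$$\liminf_i\|\nabla^vf_i\|^2\ge\gamma. \tag{12}$$
By (11), $\lambda\ge\gamma$. This proves part 1.

*Horizontal energy.* Under the hypotheses of part 2, we claim that for every $\lambda\in\sigma_{\rm ess}(M)$,
$$a:=\liminf_i\|\nabla^hf_i\|\ge\sqrt{\lambda_{\rm ess}(L)}. \tag{13}$$

As compact sets $Q$ exhaust $N$, the numbers $K(N\setminus Q)^2$ increase to a limit that is at least $\lambda_{\rm ess}(L)$. Otherwise there would be infinitely many disjointly supported test functions with Rayleigh quotients below a fixed number smaller than $\lambda_{\rm ess}(L)$, contradicting the min–max principle.

Fix $Q$, and choose $\chi\in C_c^\infty(N)$ with $0\le\chi\le1$ and $\chi=1$ near $Q$. Put $\Omega=N\setminus Q$ and $\tilde f_i=(1-\chi\circ P)f_i\in H_0^1(P^{-1}\Omega)$. By Lemma 3,
$$\|\tilde f_i\|\to1,\qquad\|\nabla^h\tilde f_i\|\le\|\nabla^hf_i\|+o(1),\qquad\|\nabla^v\tilde f_i\|\le\sqrt\lambda+o(1).$$

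If $\eta_\infty\to0$, apply (7) to $\tilde f_i$. Letting $i\to\infty$ and then letting $Q$ exhaust $N$ gives (13).

If (FK) holds, fix $\Lambda>4\lambda$. For every sufficiently small $\varepsilon<1/4$, we have $\Lambda_x(\varepsilon^2)\ge\Lambda$ outside a compact set. Applying (8) and taking the same limits gives
$$\sqrt{\lambda_{\rm ess}(L)}\,\big(1-2\varepsilon-\sqrt{\lambda/\Lambda}\big)\le a .$$
Let $\varepsilon\to0$ and then $\Lambda\to\infty$. This proves (13).

By (11) and (13), $\lambda_{\rm ess}(M)\ge\lambda_{\rm ess}(L)$. Part 1 gives the reverse inequality. If $\lambda\in\sigma_{\rm ess}(M)\setminus\sigma_{\rm ess}(L)$, then (11)–(13) give $\lambda\ge\lambda_{\rm ess}(L)+\gamma$. ∎

### Proof of Theorem B

Put $k_j=\sqrt{\lambda_0(P^{-1}A_j)}$. We first show that
$$M\text{ is discrete}\iff k_j\to\infty,\qquad L\text{ is discrete}\iff K_j\to\infty. \tag{14}$$

If $(k_j)$ has a bounded subsequence, there are infinitely many disjointly supported test functions with bounded Rayleigh quotients. Then $M$ is not discrete.

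For the converse we use the standard IMS localization. Let $\chi_j=\cos\big(\frac\pi2(d(o,\cdot)-j)\big)$ on $A_j$, extended by zero and lifted to $M$. Then $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le\pi^2/4$. Hence
$$\sum_jk_j^2\|\chi_jf\|^2\le\sum_j\|\nabla(\chi_jf)\|^2\le\|\nabla f\|^2+\frac{\pi^2}4\|f\|^2 .$$
If $k_j\to\infty$, the unit ball of $H^1(M)$ thus has uniformly small $L^2$ mass outside $P^{-1}Q$ for large compact $Q$. By Lemma 3, the embedding $H^1(M)\subset L^2(M)$ is compact, so $M$ is discrete. The proof for $L$ is the same, with $D$ in place of $\nabla$ and Rellich's theorem in place of Lemma 3. This proves (14).

Suppose that $L$ is not discrete. Then $K_j$ is bounded along a subsequence. Under either hypothesis, so is $\sup_{A_j}\eta_1$. By (6), so is $k_j$. Hence $M$ is not discrete.

Suppose that $L$ is discrete, so that $K_j\to\infty$. Under (b), inequality (7) gives
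$$k_j\ge(1-\theta/2)K_j-C/2\to\infty .$$

Under (a), suppose that $k_j<E$ for infinitely many $j$. For these $j$, choose $f_j\in H_0^1(P^{-1}A_j)$ with $\|f_j\|=1$ and $\|\nabla f_j\|\le E$. By (FK), there is $\varepsilon\le1/8$ such that $\Lambda_x(\varepsilon^2)\ge16E^2$ outside a compact set. For large $j$, the bracket in (8) is then at least $1/2$. Using (a) with $\theta=\varepsilon^6/4$, we get
$$\tfrac12K_j\le E+\tfrac14K_j+\varepsilon^{-6}C .$$
This contradicts $K_j\to\infty$.

So $k_j\to\infty$ in both cases, and $M$ is discrete. ∎

## 6. Proof of Theorem D

All total spaces below are complete, because $P$ is proper and the base is complete. Write $\mathbb T=\mathbb R/\mathbb Z$.

In parts (1) and (3), fix a locally finite sequence of disjoint relatively compact balls $U_j\subset N$. Choose $\rho_j\in C_c^\infty(U_j)$ with $0\le\rho_j\le1$ and $\max\rho_j=1$. To prove that $0\in\sigma_{\rm ess}(M)$, it suffices to find functions supported over $U_j$ whose Rayleigh quotients tend to zero.

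### (1) Exponents below one, with a prescribed fiber

Let $s$ be a Morse function on $F$ with $|s|\le1$.

**Claim.** *For each $0<p<1$, there are smooth vector fields $Y$ on $F$ for which both $\|1-Ys\|_{L^2}$ and $\int_F|\operatorname{div}Y|^p$ are arbitrarily small.*

The proof uses the familiar degeneracy of $W^{1,p}$ for $p<1$; compare [Pe]. The field $Y_0=\nabla s/(|\nabla s|^2+\tau)$ satisfies $Y_0s\to1$ in $L^2$ as $\tau\to0$. Fix a small $\tau>0$.

Cover $F$ by finitely many charts in which the volume measure is Lebesgue measure. The coordinate fields of these charts are divergence free. By a partition of unity, $Y_0$ is a finite sum of fields $a\,\partial_i$, with $a$ compactly supported in a chart.

Approximate each $a$ in $L^2$ by a finite linear combination of indicator functions of cubes, and then mollify at scale $r$. The resulting field is close to $Y_0$ in $L^2$. Its divergence is $O(1/r)$ and is supported on a set of volume $O(r)$. Thus $\int|\operatorname{div}Y|^p=O(r^{1-p})$, which proves the claim.

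Given vector fields $Z_j$ on $F$, define the horizontal lift of $\xi\in TN$ to $M=N\times F$ to be
$$\xi+\sum_jd\rho_j(\xi)Z_j .$$
Give these lifts the metric of $N$, give the fibers the metric of $F$, and declare the two orthogonal. The volume measure is the product measure. By (1) and integration by parts, $H=-(\operatorname{div}Z_j)\nabla\rho_j$ over $U_j$, and $H=0$ elsewhere.

Take $Z_j=Y_j/\varepsilon_j$ with $0<\varepsilon_j<1/4$, and put
$$f_j=(\rho_j-\varepsilon_js-\tfrac12)_+ .$$
This function is supported over $U_j$, and $f_j\ge(\rho_j-\frac34)_+$. On $\{f_j>0\}$,
$$\nabla^hf_j=(1-Y_js)\nabla\rho_j,\qquad\nabla^vf_j=-\varepsilon_j\nabla s .$$
Its Rayleigh quotient is therefore at most $C_j(\|1-Y_js\|_{L^2}^2+\varepsilon_j^2)$, with $C_j$ independent of $Y_j$ and $\varepsilon_j$.

Choose $\varepsilon_j$ with $2C_j\varepsilon_j^2\le1/j$. By the claim, choose $Y_j$ so that $\|1-Y_js\|_{L^2}\le\varepsilon_j$ and $\eta_{j/(j+1)}\le1/j$ on $U_j$. Monotonicity in $p$ finishes the proof.

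### (2) Exponents below one, with a discrete total space

Let $k(t,\cdot)$ be a smooth family of probability densities on $\mathbb T$, supported in arcs of length at most $e^{-t^2}$. Put
$$\beta(t,y)=2t\int_0^y(1-k(t,z))\,dz .$$
This is periodic in $y$, and $|\beta|\le2|t|$. Give $M=\mathbb R\times\mathbb T$ the metric
$$dt^2+e^{-2t^2}(dy-\beta\,dt)^2 .$$
The fibers over $\mathbb R$ are circles of length at most one, so (FK) holds. Formula (1) gives $H=(2t-\beta_y)\partial_t=2tk\,\partial_t$. For $p<1$, Hölder's inequality yields
$$\eta_p(t)^p\le|2t|^pe^{-(1-p)t^2}\to0 .$$

Since $e^{-t^2}\beta$ is bounded, the metric is bi-Lipschitz to $dt^2+e^{-2t^2}dy^2$. For this warped product, the choice $w=V$ gives $H_w=0$, and $L$ is unitarily equivalent to $-d^2/dt^2+t^2-1$. So the warped product is discrete by Theorem B. Discreteness is a bi-Lipschitz invariant. Hence $M$ is discrete, although $\sigma_{\rm ess}(\mathbb R)=[0,\infty)$.

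### (3) Omitting (FK)

On $N\times\mathbb T^2$, consider the metric
$$g_N+a(x)^2e^{2\Psi}dy_1^2+a(x)^{-2}dy_2^2,\qquad\Psi=\sum_jc_j\rho_j(x)\beta_j(y_1),$$
where $a>0$, $c_j>0$ and $0\le\beta_j\le1$. The fibers are flat tori with area density $e^\Psi\ge1$, and $H=-\nabla_x\Psi$.

Choose $\phi_j\in C_c^\infty(U_j)$ equal to $1$ near $\operatorname{supp}\rho_j$. Let $\alpha_j\ne0$ be smooth and supported where $\beta_j=1$. The horizontal part of the Rayleigh quotient of $\phi_j(x)\alpha_j(y_1)$ is
$$\int_N|\nabla\phi_j|^2\Big/\int_N\phi_j^2e^{c_j\rho_j}.$$

We make the choices in the following order. First take $c_j$ so large that this quotient is at most $1/j$. Next take $\beta_j$ equal to $1$ on an arc, with support so short that $\eta_j\le1/j$ on $U_j$, and fix $\alpha_j$. Neither step depends on $a$. Finally, make $a$ so large on each $\operatorname{supp}\phi_j$ that the vertical part of the Rayleigh quotient is at most $1/j$. This proves (3).

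### (4) The growth conditions

Let $N=\mathbb R\times\mathbb T$ with metric $dt^2+e^{2t^2}d\alpha^2$, and take $o$ on $\{t=0\}$. For compactly supported $u$, the substitution $u=e^{-t^2/2}z$ gives
$$\int u_t^2e^{t^2}dt=\int\big(z_t^2+(t^2+1)z^2\big)dt\ge\int t^2u^2e^{t^2}dt .$$
Since $|t|\le d(o,\cdot)\le|t|+\frac12$, we get $K_j\ge j-\frac32$. So $N$ is discrete, and $|t|\le K_j+3$ on $A_j$.

*Condition (b).* Give $N\times\mathbb T$ the metric $g_N+e^{-2t^2}dy^2$. Then $|H|=2|t|\le2K_j+6$ over $A_j$. The total volume density is $1$, so test functions depending only on $t$ show that $0\in\sigma_{\rm ess}(M)$.

*Condition (a).* Let the fiber be the flat torus $\mathbb T^3$. Fix a smooth function $\zeta$ equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $0<r<1/4$, put
$$Z(y)=\zeta(|y|/r)\,y,\qquad\omega(t)=\exp\Big(-\sqrt{1+4t^2\sin^2\pi t}\Big).$$
Define a metric on $N\times\mathbb T^3$ as in part (1), with horizontal lifts $\partial_t+(\omega'/\omega)Z$ and $\partial_\alpha$. All fibers are isometric, so (FK) holds.

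We have $|H|=|\omega'/\omega|\,|\operatorname{div}Z|$. Here $|\omega'/\omega|\le2+2\pi|t|$ and $\int|\operatorname{div}Z|=O(r^3)$. Given any $\theta>0$, a sufficiently small $r$ therefore gives $\sup_{A_j}\eta_1\le\theta K_j+C$.

Fix such an $r$. Choose $0\ne u\in C_c^\infty(\{|y|<r\})$, and $\phi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. For $j\ge2$, put
$$f_j=\phi(t-j)\,u(y/\omega(t)).$$
The second factor has zero horizontal gradient, because $Z(y)=y$ on its support. For $t=j+s$ with $|s|\le\frac12$,
$$e^{-1-8j|s|}\le\omega(t)\le e^{-3j|s|}.$$
With positive constants independent of $j$, it follows that
$$\|f_j\|^2\ge c\int_{-1/4}^{1/4}e^{t^2}\omega^3\,ds\ge\frac{c'e^{j^2}}j,\qquad\|\nabla f_j\|^2\le C\int_{-1/2}^{1/2}e^{t^2}(\omega^3+\omega)\,ds\le\frac{C'e^{j^2}}j .$$
The supports are disjoint and the Rayleigh quotients are bounded. So $M$ is not discrete.

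### (5) The square root

Fix $0\ne\beta\in C_c^\infty(0,1)$ with $\int\beta=0$ and $|\beta|\le\frac12$. For $\ell\ge2$, give $\mathbb T\times(\mathbb R/\ell\mathbb Z)$ the metric
$$dx^2+a^2dy^2,\qquad a=1+\beta(y)\sin2\pi x,$$
and project to $N=\mathbb T$. Then $V=\ell$ and $\eta_1\le C/\ell$.

Take $v=\sin2\pi x$ and $u=(\Delta_N+1)v$, so that $\|u\|=c\sqrt\ell$. The function
$$z=(\Delta_M+1)Jv-Ju=-(a_x/a)\,v'$$
is nonzero, is supported in $\{0<y<1\}$, and does not depend on $\ell$. By Cauchy–Schwarz,
$$\|(JR-R_MJ)u\|=\|R_Mz\|\ge\frac{\|z\|^2}{\|(\Delta_M+1)z\|}.$$
The right side is a positive constant independent of $\ell$. Hence $\|R_MJ-JR\|\ge c'\ell^{-1/2}$, while $\sup\eta_1\le C/\ell$. Letting $\ell\to\infty$ excludes every power larger than $1/2$. ∎

## References

[Ba] A. Baider, *Noncompact Riemannian manifolds with discrete spectra*, J. Differential Geom. 14 (1979), 41–57.

[BMP] G. P. Bessa, J. F. Montenegro, P. Piccione, *Riemannian submersions with discrete spectrum*, J. Geom. Anal. 22 (2012); arXiv:1001.0853.

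[Bo] M. Bordoni, *Spectral estimates for submersions with fibers of basic mean curvature*, An. Univ. Vest Timiş. Ser. Mat.-Inform. 44 (2006), 23–36.

[Ga] S. Gallot, *Inégalités isopérimétriques et analytiques sur les variétés riemanniennes*, Astérisque 163–164 (1988), 31–91.

[GS] V. Gimeno i Garcia, P. H. da Costa Silva, *Dirichlet–Neumann duality for the basic spectrum of Riemannian submersions: a supersymmetric perspective*, arXiv:2606.12009.

[Pe] J. Peetre, *A remark on Sobolev spaces. The case $0<p<1$*, J. Approx. Theory 13 (1975), 218–228.

[P1] P. Polymerakis, *Spectral estimates and discreteness of spectra under Riemannian submersions*, Ann. Global Anal. Geom. 57 (2020); arXiv:1910.00860.

[P2] P. Polymerakis, *Spectral estimates for Riemannian submersions with fibers of basic mean curvature*, J. Geom. Anal. 31 (2021); arXiv:2003.09843.

[RU] R. T. Rockafellar, S. Uryasev, *Optimization of conditional value-at-risk*, J. Risk 2 (2000), 21–41.
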